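# Approximate interpolation in Paley–Wiener spaces: the sharp second term and the exact growth thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olevskii and Ulanovskii proved that $(1-d^2)D^+(\Lambda)\le |S|/2\pi$ if the delta functions on $\Lambda$ can be approximated with $\ell^2$-error $d$ by a bounded family in $PW_S$. We prove a finite inequality that contains their theorem and Nitzan's extension of it. For a union of $m$ intervals it gives the sharp second term $\frac{m}{2\pi^2}\log^2L$ in the counting function of $\Lambda$. We also determine exactly how fast the norms may grow if a density bound is to survive. This answers a question of Olevskii and Ulanovskii in the negative.

## 1. Known and new results

For $S\subset\mathbb R$ of finite measure $|S|$, let $PW_S$ be the space of functions
$$f(x)=(2\pi)^{-1/2}\int_S \phi(t)e^{itx}\,dt,\qquad \phi\in L^2(S),$$
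with the $L^2(\mathbb R)$ norm. Let $\Lambda\subset\mathbb R$ be uniformly discrete, and let $\delta_\lambda$ be the indicator of $\lambda\in\Lambda$. We study families $f_\lambda\in PW_S$ satisfying
$$\|f_\lambda-\delta_\lambda\|_{\ell^2(\Lambda)}\le d<1\qquad(\lambda\in\Lambda).\tag{1}$$

Let $n_\Lambda(L)$ be the largest number of points of $\Lambda$ in an interval of length $L$, and put
$$D^+(\Lambda)=\lim_{L\to\infty}\frac{n_\Lambda(L)}L,\qquad D^*(\Lambda)=\limsup_{x\to\infty}\frac{\#(\Lambda\cap(-x,x))}{2x}.$$
The Beurling–Malliavin density $D_{BM}(\Lambda)$ is the supremum of those $a$ for which there are disjoint bounded intervals $I_k$ with
$$\#(\Lambda\cap I_k)\ge a|I_k|,\qquad \sum_k\frac{|I_k|^2}{1+\operatorname{dist}(0,I_k)^2}=\infty .$$
One has $D^*\le D_{BM}\le D^+$.

### Previous results

**Bounded norms.** Olevskii and Ulanovskii [OU1, OU2] proved that, for compact $S$, condition (1) and $\sup\|f_\lambda\|<\infty$ imply
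$$(1-d^2)\,n_\Lambda(L)\le \frac{|S|}{2\pi}L+o(L).\tag{2}$$
The leading constant is sharp. Nitzan [N] extended (2) to all sets of finite measure; the case $d=0$ is in [NO]. Under the stronger assumption that all $\ell^2$ data can be interpolated exactly, Landau [L] obtained the remainder $O(\log L)$ for finite unions of intervals.

**Growing norms.** For compact $S$, the bound $(1-d^2)D^*(\Lambda)\le|S|/2\pi$ holds if $\|f_\lambda\|\le Ce^{|\lambda|^\alpha}$ with $\alpha<1$, and fails for exponential growth [OU2, Theorem 2]. Remark 2 of [OU2] notes that any non-quasianalytic growth is allowed. It suggests that counterexamples exist for every quasianalytic growth, and leaves this question open.

### New results

**Theorem 1.** Let $\Lambda$ consist of $n$ points, at mutual distances at least $s>0$, in an interval of length $L\ge2$. Let $|S|<\infty$, and let $E$ be any union of $m$ bounded intervals. Suppose that $f_\lambda\in PW_S$ and $\|f_\lambda\|\le M=e^T$, where $T\ge1$. Put $d_\lambda=\|f_\lambda-\delta_\lambda\|_{\ell^2(\Lambda)}$. Then
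$$\sum_{\lambda}(1-d_\lambda^2)\le \frac{|E|}{2\pi}(L+2T)+\frac m{2\pi^2}\log^2L+CmT\log\Big(2+\frac LT\Big)+nM|S\setminus E|^{1/2},$$
where $C$ depends only on $s$.

To recover (2) for every $S$ of finite measure, apply this to the part of $\Lambda$ in an interval, let $L\to\infty$, and then let $|S\triangle E|\to0$. Taking $E=S$ gives part (i) of the next theorem.

**Theorem 2.** Let $S$ be a union of $m$ disjoint compact intervals of positive length.

(i) If (1) holds and $\sup\|f_\lambda\|<\infty$, then, as $L\to\infty$,
$$(1-d^2)\,n_\Lambda(L)\le\frac{|S|}{2\pi}L+\frac m{2\pi^2}\log^2L+O(\log L).\tag{3}$$

(ii) If $(1-d^2)\operatorname{diam}S<|S|$, there are a uniformly discrete $\Lambda$ and a bounded family satisfying (1) for which equality holds in (3).

Part (ii) covers every single interval with every $d\in(0,1)$. For every $m$ and every $d\in(0,1)$ it covers all $S$ with sufficiently short gaps. Thus the constant $m/2\pi^2$ is optimal, and Landau's remainder $O(\log L)$ is false for approximate interpolation. We do not claim optimality for $d=0$.

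**Theorem 3.** Fix $0<d<1$ and a nondecreasing $\omega:[0,\infty)\to[1,\infty)$. Call $(S,\Lambda)$ *admissible* if $S$ is compact and (1) holds for a family with $\|f_\lambda\|=O(e^{\omega(|\lambda|)})$. The inequality
$$(1-d^2)D(\Lambda)\le |S|/2\pi$$
holds for all admissible pairs

- (a) with $D=D^+$, if and only if $\omega$ is bounded;
- (b) with $D=D_{BM}$, if and only if $\int_1^\infty\omega(x)x^{-2}dx<\infty$;
- (c) with $D=D^*$, if and only if $\omega(x)=o(x)$.

When the condition fails, $D(\Lambda)/|S|$ is unbounded even over admissible pairs with $S$ an interval and $\Lambda\subset\mathbb Z$.

Part (a) is essentially known [OU2, OU3] and is included for comparison. Part (c), applied to the quasianalytic growth $\omega(x)=1+x/\log(e+x)$, answers the question of [OU2] negatively. Part (b) shows that quasianalyticity is the threshold for the larger density $D_{BM}$.

For $d=0$ no growth condition is needed.

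**Theorem 4.** If $S$ is compact and (1) holds with $d=0$, then $D_{BM}(\Lambda)\le|S|/2\pi$.

Baranov, Belov and Kuznetsov [BBK] obtained the bound for $D^*$ when $S$ is a finite union of intervals and the exponential system is also complete. Our proof of Theorem 4 adapts their determinant.

**Method.** As in [OU1], we damp $f_\lambda$ by a window and compare a matrix with the identity. Eigenvalue estimates for time-frequency localization (see [LW, KL]) suggest the order $\log^2L$. However, the Landau–Widom formula, taken formally at the single threshold $1/L$, gives twice the correct constant. We instead use an accuracy that varies with the distance to the ends of the interval. The main tool is Hermite's interpolation formula in a strip, with a change of variable familiar from sinc approximation [St].

## 2. Proof of Theorem 1

In this section, constants depend only on $s$. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. The first lemma is a variant of [OU1, Lemma 2].

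**Lemma 1.** If $A=B+Q$ are $n\times n$ matrices, then
$$n-\|A-I\|_{HS}^2\le\operatorname{rank}B+2\|Q\|_1.$$

*Proof.* Let $P$ be the orthogonal projection onto $(\operatorname{ran}B)^\perp$. Then
$$\|A-I\|_{HS}^2\ge\|PQ-P\|_{HS}^2\ge\operatorname{tr}P-2|\operatorname{tr}PQ|\ge n-\operatorname{rank}B-2\|Q\|_1.\qquad\square$$

We may assume $\Lambda\subset[-L/2,L/2]$. Put
$$R=\frac L2+T,\qquad U_0=\log\Big(1+\frac LT\Big),\qquad U=U_0+6,$$
$$z(w)=R\tanh\frac w2,\qquad h(w)=e^{-Tw^2}.$$
Write $w=u+iy$. The map $z$ is conformal on $|y|<\pi$, and $\operatorname{Im}z$ has the sign of $y$. Define real numbers $u_\lambda$ by $z(u_\lambda)=\lambda$. Then $|u_\lambda|\le U_0$.

**Lemma 2.** Let $J$ be a bounded interval, and let $g_\lambda\in PW_J$ satisfy $\|g_\lambda\|\le M$. Then the matrix $\big(g_\lambda(\mu)h(u_\mu-u_\lambda)\big)_{\mu,\lambda}$ equals $B+Q$, where
$$\operatorname{rank}B\le\frac{|J|}{2\pi}(L+2T)+\frac{U^2}{2\pi^2}+CTU,\qquad\|Q\|_1\le CU.$$

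*Proof.* Translating $J$ multiplies the rows by unimodular numbers, so we may take $J=[-\sigma,\sigma]$.

**Step 1: counting points.** Put $X(u)=R\exp(-|u|)$, so that $T/2\le X(U_0)\le T$. Since $z'(w)=R/(2\cosh^2(w/2))$,
$$|z'(u+iy)|\ge X(u)/2,\qquad z'(u)\le2X(u),\qquad|\arg z'(u+iy)|\le|y|.\tag{4}$$
By separation, at most $1+CX(k)$ of the $u_\lambda$ lie in $[k,k+1]$. If there is at least one, then $X(k)\ge1/(2e)$. So the number is always at most $CX(k)$. Summing over $k\in\mathbb Z$ and using $X(k)\le X(u)e^{|u-k|}$, we get
$$\sum_\lambda\frac1{X(u_\lambda)}\le CU,\qquad\sum_\mu e^{-(u-u_\mu)^2}\le CX(u)\quad(u\in\mathbb R).\tag{5}$$

**Step 2: interpolation nodes.** Let $\Gamma$ be the positively oriented boundary of the rectangle $|u|\le U$, $|y|\le\pi-1/U$. Define an odd holomorphic function $q$ on $|y|<\pi$ by
$$q(0)=0,\qquad q'(w)=100T+\frac{U-\sqrt{w^2+16}}{2\pi},$$
using the principal root. This root has real part at least $2$, so
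$$\big|\sqrt{w^2+16}-|u|\big|\le\frac{2\pi|u|+16}{|u|+2}\le8.$$
Consequently, in the rectangle,
$$\operatorname{Re}q'(w)\ge98T+\frac{U-|u|}{2\pi},\qquad|\arg q'(w)|\le1.\tag{6}$$

Put $\Theta=\sigma z+q$. It is odd, and it is real with positive derivative on $[-U,U]$. Moreover,
$$|\operatorname{Im}\Theta|=\sigma|\operatorname{Im}z|+|\operatorname{Im}q|\ge98|y|.$$
One of the functions $\sin$, $\cos$ has its zero set $Z$ at distance at least $\pi/4$ from both points $\pm\Theta(U)$. Let $F$ be that function composed with $\Theta$. The zeros of $F$ in the rectangle are real and simple. Since $\Theta(U)\le\sigma R+100TU+U^2/4\pi$, their number is at most
$$\frac{2\Theta(U)}\pi+1\le\frac{|J|}{2\pi}(L+2T)+\frac{U^2}{2\pi^2}+CTU.\tag{7}$$

On $\Gamma$, the distance from $\Theta$ to $Z$ is bounded below by an absolute constant. This is clear for $|y|\ge1$. For $|y|\le1$ we have $|\arg\Theta'|\le1$ by (4) and (6). Hence $\Theta(\pm U+iy)-\Theta(\pm U)$ lies in the double cone of half-angle $1$ about the imaginary axis, and the distance is at least $(\pi/4)\cos1$. It follows that
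$$|F(w)|\ge c\,e^{\sigma|\operatorname{Im}z(w)|+|\operatorname{Im}q(w)|}\qquad(w\in\Gamma).\tag{8}$$

**Step 3: the decomposition.** Define vectors $a(w),b(w)\in\mathbb C^\Lambda$ and a matrix $Q$ by
$$a_\mu(w)=\frac{F(u_\mu)h(w-u_\mu)}{w-u_\mu},\qquad b_\lambda(w)=g_\lambda(z(w))\,h(w-u_\lambda),$$
$$Q_{\mu\lambda}=\frac1{2\pi i}\oint_\Gamma\frac{a_\mu(w)b_\lambda(w)}{F(w)}\,dw.$$
By the residue theorem,
$$g_\lambda(\mu)h(u_\mu-u_\lambda)-Q_{\mu\lambda}=\sum_{v}\frac{F(u_\mu)h(v-u_\mu)}{F'(v)(u_\mu-v)}\,b_\lambda(v).$$
Here $v$ runs over the zeros of $F$ in the rectangle, and the quotient is defined by continuity if $u_\mu=v$. Call the right side $B_{\mu\lambda}$. Each summand has rank at most one, so (7) bounds $\operatorname{rank}B$.

**Step 4: the trace norm.** The integrand defining $Q$ has rank at most one, so
$$\|Q\|_1\le\frac1{2\pi}\oint_\Gamma\frac{\|a(w)\|\,\|b(w)\|}{|F(w)|}\,|dw|.$$
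Put $\kappa(u)=\exp\big(20T-T\operatorname{dist}(u,[-U_0,U_0])^2\big)$. Since $2\pi^2<20$ and $T\ge1$,
$$|h(w-u_\lambda)|^2\le\kappa(u)e^{-(u-u_\lambda)^2}.$$
Also $|F(u_\mu)|\le1$, and $|w-u_\mu|\ge1$ on $\Gamma$. Thus (5) and (8) give
$$\frac{\|a\|\,\|b\|}{|F|}\le C\,\kappa(u)X(u)^{1/2}e^{-|\operatorname{Im}q|}\,W(w)^{1/2},$$
where
$$W(w)=\sum_\lambda|g_\lambda(z(w))|^2e^{-2\sigma|\operatorname{Im}z(w)|}e^{-(u-u_\lambda)^2}.$$

On the vertical sides, $\kappa=e^{-16T}$ and $X\le T$. On the horizontal sides, $\kappa\le e^{20T}$ and $X(u)\le Te^{U-|u|}$, while (6) gives
$$|\operatorname{Im}q|\ge200T+\tfrac12(U-|u|)-1.$$
In both cases $\kappa X^{1/2}e^{-|\operatorname{Im}q|}\le Ce^{-T}=C/M$. By Cauchy–Schwarz,
$$\|Q\|_1\le\frac{C\,U^{1/2}}M\Big(\oint_\Gamma W\,|dw|\Big)^{1/2}.\tag{9}$$

Since $z$ is a Möbius function of $e^w$, the curve $z(\Gamma)$ consists of four circular arcs. Arc length on a circle is a Carleson measure for each half-plane, with an absolute constant. The functions $e^{i\sigma z}g_\lambda$ and $e^{-i\sigma z}g_\lambda$ have norm at most $M$ in $H^2$ of the upper and lower half-plane, respectively. Carleson's embedding theorem [G, Chapter II] therefore gives
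$$\int_{z(\Gamma)}|g_\lambda(z)|^2e^{-2\sigma|\operatorname{Im}z|}\,|dz|\le CM^2.$$
By (4), $|dw|\le2|dz|/X(u)$. Also $e^{-(u-u_\lambda)^2}/X(u)\le C/X(u_\lambda)$. Hence, by (5),
$$\oint_\Gamma W\,|dw|\le CM^2\sum_\lambda\frac1{X(u_\lambda)}\le CM^2U.$$
With (9), this proves the lemma. $\square$

*Proof of Theorem 1.* We may assume that the intervals $J_1,\dots,J_m$ forming $E$ are disjoint. Split $f_\lambda=\sum_{j=0}^m f_\lambda^j$ orthogonally, with $f_\lambda^0\in PW_{S\setminus E}$ and $f^j_\lambda\in PW_{J_j}$ for $j\ge1$. Let
$$A^j=\big(f^j_\lambda(\mu)h(u_\mu-u_\lambda)\big)_{\mu,\lambda},\qquad A=\sum_{j=0}^mA^j.$$
Since $h(0)=1$ and $0\le h\le1$ on $\mathbb R$, we have $\|A-I\|^2_{HS}\le\sum d_\lambda^2$.

The Gaussian is positive definite, so $h(u_\mu-u_\lambda)=\langle e_\lambda,e_\mu\rangle$ for some unit vectors $e_\lambda$. The reproducing kernels $k_\mu$ of $PW_{S\setminus E}$ satisfy $\|k_\mu\|^2=|S\setminus E|/2\pi$. The identity
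$$A^0_{\mu\lambda}=\langle f^0_\lambda\otimes e_\lambda,\;k_\mu\otimes e_\mu\rangle$$
factors $A^0$ into operators with Hilbert–Schmidt norms at most $\sqrt n\,M$ and $(n|S\setminus E|/2\pi)^{1/2}$. Thus $2\|A^0\|_1\le nM|S\setminus E|^{1/2}$.

Apply Lemma 2 to $A^1,\dots,A^m$, and then Lemma 1 to $A$:
$$\sum(1-d_\lambda^2)\le\frac{|E|}{2\pi}(L+2T)+\frac{mU^2}{2\pi^2}+CmTU+nM|S\setminus E|^{1/2}.$$
Finally, $U\le\log L+7$ gives $U^2\le\log^2L+14U$, and $U\le C\log(2+L/T)$. $\square$

## 3. Proof of Theorem 2(ii)

Write $S=\bigcup_{j=1}^m[a_j,b_j]$ and $\rho_0=|S|/(2\pi(1-d^2))$. The hypothesis says that
$$\operatorname{diam}S<2\pi\rho_0.\tag{10}$$
We construct finite sets with the required number of points, and then place them far apart.

**Step 1: the finite sets.** For large $R$, let $\Omega=\mathbb C\setminus\{x\in\mathbb R:|x|\ge R\}$, and put
$$w(z)=\log\frac{R+z}{R-z},\qquad r(z)=\frac1{w'(z)}=\frac{R^2-z^2}{2R}.$$
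Then $|\operatorname{Im}w|<\pi$ on $\Omega$. In the disc $|z|<R$ we have $|r'|\le1$ and $\operatorname{Re}r>0$. For $x\in(-R,R)$,
$$(R-|x|)/2\le r(x)\le R-|x|.$$

Let $K\ge1$ be a constant, to be chosen in Step 4. For $|z|<R$ put
$$\rho(z)=\frac1{1-d^2}\left(\frac{|S|}{2\pi}+\frac{m\log r(z)}{2\pi^2r(z)}-\frac K{r(z)}\right),\qquad N(z)=\int_0^z\rho.$$
Let $r_0=\max(e^K,r_*)$, where $r_*$ is sufficiently large in terms of $S$ and $d$. Define
$$\Lambda_R=\{x\in(-R,R):\ r(x)\ge r_0,\ N(x)\in\mathbb Z\}.$$
Because $K\le\log r_0$, **all constants in Steps 1–4 depend only on $S$ and $d$, and not on $K$ or $R$.** On the interval $\{r(x)\ge r_0\}$ we have $\rho_0/2\le\rho\le2\rho_0$. Hence the points of $\Lambda_R$ are at least $1/(2\rho_0)$ apart.

**Step 2: the functions.** Fix $\lambda\in\Lambda_R$, and write $r=r(\lambda)$ and $t=z-\lambda$. Define holomorphic functions on $\Omega$ by
$$p(z)=\frac{\log r}{2\pi}\big(w(z)-w(\lambda)\big),\qquad g(z)=\sum_{j=1}^m\frac{e^{i(b_jt+p(z))}-e^{i(a_jt-p(z))}}{2\pi it}.$$
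Then
$$\beta:=g(\lambda)=\frac{|S|+2mp'(\lambda)}{2\pi}=(1-d^2)\rho(\lambda)+\frac Kr.\tag{11}$$

We now approximate $g$ by a function in $PW_S$. Let $v_\pm=(e^{\pm ip}-1)/(2\pi it)$. On $\Omega$ we have $|e^{\pm ip}|\le r^{1/2}$. Using the maximum principle for $|t|\le r/2$, we get
$$|v_\pm(z)|\le\frac{Cr^{1/2}}{r+|t|}\qquad(z\in\Omega).\tag{12}$$
On $\mathbb R$, give $v_+$ its boundary values from below and $v_-$ its boundary values from above. By (12), they lie in the corresponding Hardy spaces, with norms at most $C$. So $v_+$ has spectrum in $(-\infty,0]$, and $v_-$ has spectrum in $[0,\infty)$.

Fix an even Schwartz function $\psi$ with $\int\psi=1$ and spectrum in $[-\ell,\ell]$, where $\ell=\min(b_j-a_j)$. Put
$$f=\sum_{j=1}^m\left(\frac{e^{ib_jt}-e^{ia_jt}}{2\pi it}+e^{ib_jt}(v_+*\psi)-e^{ia_jt}(v_-*\psi)\right).$$
Then $f\in PW_S$ and $\|f\|\le C$. Replacing $v_\pm*\psi$ by $v_\pm$ in this formula gives $g$.

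Let $\mu\in\Lambda_R$. By (12) and Cauchy's estimate in the disc of radius $r(\mu)$ about $\mu$,
$$|v_\pm(\mu+x)+v_\pm(\mu-x)-2v_\pm(\mu)|\le Cr^{-1/2}x^2/r(\mu)^2$$
for almost all real $x$. (For $|x|\ge r(\mu)/2$, (12) alone suffices.) Integrating against $\psi$ gives
$$|f(\mu)-g(\mu)|\le Cr^{-1/2}r(\mu)^{-2}.$$
Since $p(\mu)$ is real, $|g(\mu)|\le C/(1+|\mu-\lambda|)$. Also $r\le r(\mu)(1+|\mu-\lambda|)$, so $|g(\mu)|\le C(r(\mu)/r)^{1/2}$. By separation, $\sum_\mu r(\mu)^{-3/2}\le C$. Therefore
$$f(\lambda)=\beta+O(1/r),\qquad\sum_{\mu\in\Lambda_R}|f(\mu)|^2\le\sum_{\mu\in\Lambda_R}|g(\mu)|^2+\frac Cr.\tag{13}$$

**Step 3: a quadrature estimate.** We claim that
$$\sum_{\mu\in\Lambda_R}|g(\mu)|^2\le\rho(\lambda)\beta+\frac Cr.\tag{14}$$
In the disc $|t|\le r/2$ we have $|r(z)-r|\le r/2$, and so
$$|p'|+|\rho-\rho_0|\le\frac{C\log r}r,\qquad|\rho'|\le\frac{C\log r}{r^2}.\tag{15}$$
Choose $x_1<\lambda<x_2$ with $r/8\le|x_i-\lambda|\le r/4$ and $N(x_i)\in\mathbb Z+\frac12$. The points outside $[x_1,x_2]$ contribute $O(1/r)$ to (14).

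Let $\Pi$ be the rectangle $x_1\le\operatorname{Re}z\le x_2$, $|\operatorname{Im}z|\le r/4$. List the endpoints of $S$ as $c_1,\dots,c_{2m}$. Put $\varepsilon_k=1$ for right endpoints, $\varepsilon_k=-1$ for left endpoints, and $\varphi_k=c_kt+\varepsilon_kp$. The holomorphic extension of $|g|^2$ from $(-R,R)$ is
$$G(z)=\frac1{4\pi^2t^2}\sum_{k,l}\varepsilon_k\varepsilon_l\,e^{i(\varphi_k-\varphi_l)}.$$
By (15), $\operatorname{Im}N$ has the sign of $\operatorname{Im}z$ in $\Pi$. So $N$ takes integer values there only on the real axis, and
$$\sum_{\substack{x_1<x<x_2\\N(x)\in\mathbb Z}}G(x)=\frac1{2i}\oint_{\partial\Pi}G\,\rho\cot(\pi N)\,dz.$$

By (15) and the choice of $x_1,x_2$, the function $N$ stays a fixed distance from $\mathbb Z$ on $\partial\Pi$. Hence $\cot\pi N=\mp i+O(e^{-2\pi|\operatorname{Im}N|})$ on the upper and lower halves of $\partial\Pi$, respectively. The terms $\mp i$ together contribute $\int_{x_1}^{x_2}G\rho\,dx$. By (10) and (15), for large $r_*$,
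$$|G|\,e^{-2\pi|\operatorname{Im}N|}\le Cr^{-2}\quad\text{on }\partial\Pi.$$
So the remaining terms contribute $O(1/r)$.

On $[x_1,x_2]$ we have $0\le G\le C(1+|t|)^{-2}$. Thus (15) gives
$$\int_{x_1}^{x_2}G\rho\,dx=\rho(\lambda)\int_{x_1}^{x_2}G\,dx+O\Big(\frac{\log^2r}{r^2}\Big).$$

Define $g^0,G^0,\varphi^0_k$ like $g,G,\varphi_k$, with $p(z)$ replaced by $p'(\lambda)t$. For large $r_*$, the intervals $[a_j-p'(\lambda),\,b_j+p'(\lambda)]$ are disjoint. If $S'$ is their union, then $g^0=\frac1{2\pi}\int_{S'}e^{i\xi t}d\xi$, and Plancherel's theorem gives
$$\int_{x_1}^{x_2}G^0\,dx\le\frac{|S'|}{2\pi}=\beta.$$
The difference $G-G^0$ is a sum of terms
$$\pm\frac{e^{i(\varphi_k-\varphi_l)}-e^{i(\varphi^0_k-\varphi^0_l)}}{4\pi^2t^2},\qquad k\ne l,$$
each holomorphic in $\Pi$, including at $\lambda$. In the integral of such a term over $[x_1,x_2]$, move the path to the upper half of $\partial\Pi$ if $c_k>c_l$, and to the lower half otherwise. By (15), both exponentials have modulus at most $1$ on the new path, so the integral is $O(1/r)$. This proves (14).

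**Step 4: the error.** Put $f_\lambda=f/\rho(\lambda)$, so that $\|f_\lambda\|\le C$. By (13), (14) and (11),
$$\|f_\lambda-\delta_\lambda\|^2_{\ell^2(\Lambda_R)}\le1-\frac\beta{\rho(\lambda)}+\frac{C_1}r=d^2-\frac K{\rho(\lambda)\,r}+\frac{C_1}r.$$
The constant $C_1$ does not depend on $K$. Fix $K>2\rho_0C_1$. Then every error is strictly less than $d$.

**Step 5: counting and gluing.** Substitute $u=w(x)$. Then $du=dx/r(x)$ and $\log r(x)=\log R-|u|+O(1)$. The interval $\{r(x)\ge r_0\}$ has length $2R-O(1)$ and becomes $|u|\le\log R+O(1)$. Hence
$$(1-d^2)\,\#\Lambda_R=(1-d^2)\int_{r(x)\ge r_0}\rho\,dx+O(1)=\frac{|S|}{2\pi}\,2R+\frac m{2\pi^2}\log^2R+O(\log R).\tag{16}$$

For each large integer $R$, choose $\eta_R>0$ such that all squared errors on $\Lambda_R$ are at most $d^2-\eta_R$. Translate the blocks $\Lambda_R$, together with their functions, successively to the right. Each block is finite and each function tends to zero at infinity. We can therefore place block $R$ so that:

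- it is at distance at least $1$ from the earlier blocks;
- each of its functions has squared $\ell^2$ norm at most $\eta_R/2$ on the union of the earlier blocks;
- each function of an earlier block $R'$ has squared $\ell^2$ norm at most $2^{-R}\eta_{R'}$ on block $R$.

The union $\Lambda$ is uniformly discrete and satisfies (1) with bounded norms. Since $n_\Lambda(L)\ge\#\Lambda_{\lfloor L/2\rfloor}$, (16) gives the reverse of inequality (3). $\square$

## 4. Proof of Theorem 3

### Sufficiency

Let $(S,\Lambda)$ be admissible, and let $(1-d^2)a>|S|/2\pi$. Cover $S$ by a finite union of intervals $E$ with $(1-d^2)a>|E|/2\pi$.

Suppose that an interval $I\subset[-x,x]$ has length $L\ge2$ and contains at least $aL$ points of $\Lambda$. Apply Theorem 1 to $\Lambda\cap I$, with $T=C_0\omega(x)$ for a suitable fixed $C_0\ge1$. Dividing by $L$, we get
$$0<(1-d^2)a-\frac{|E|}{2\pi}\le C\,\frac{\log^2L}L+C\,\frac TL\log\Big(2+\frac LT\Big).$$
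The right side tends to zero as $L/T\to\infty$. Hence, with $C$ independent of $I$ and $x$,
$$I\subset[-x,x],\quad\#(\Lambda\cap I)\ge a|I|\quad\Longrightarrow\quad|I|\le C\omega(x).\tag{17}$$
This gives $D^+(\Lambda)\le a$ if $\omega$ is bounded, and $D^*(\Lambda)\le a$ if $\omega(x)=o(x)$.

Now suppose that the integral in (b) converges. By monotonicity, $\omega(x)=o(x)$. Let $I_k$ be disjoint bounded intervals with $\#(\Lambda\cap I_k)\ge a|I_k|$, and put $x_k=\operatorname{dist}(0,I_k)$. By (17), $|I_k|\le C\omega(x_k+|I_k|)$, which forces $|I_k|\le x_k+C'$. For $x\in I_k$ we thus have $|I_k|\le C\omega(2|x|+C')$ and $1+x^2\le C(1+x_k^2)$. Therefore
$$\sum_k\frac{|I_k|^2}{1+x_k^2}\le C\int_{\mathbb R}\frac{\omega(2|x|+C')}{1+x^2}\,dx<\infty,$$
and $D_{BM}(\Lambda)\le a$. In each case, let $a$ decrease to $|S|/(2\pi(1-d^2))$.

### Necessity

Fix $0<\sigma<1$. Put $S=[-3\sigma,3\sigma]$, $A=\pi e/\sigma$ and $\operatorname{sinc}x=(\sin x)/x$. For a block $B$ of $N$ consecutive integers and $\lambda\in B$, we use a sine product like the one in [OU2]:
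$$P_\lambda(x)=\operatorname{sinc}(\sigma(x-\lambda))\prod_{\mu\in B\setminus\{\lambda\}}\frac{\sin(\sigma(x-\mu)/N)}{\sin(\sigma(\lambda-\mu)/N)}.$$
It belongs to $PW_{[-2\sigma,2\sigma]}$ and equals $\delta_\lambda$ on $B$. With $j=\lambda-\min B$, the product of the denominators has modulus at least
$$\Big(\frac{2\sigma}{\pi N}\Big)^{N-1}j!\,(N-1-j)!\ge\Big(\frac\sigma{\pi N}\Big)^{N-1}(N-1)!\ge A^{-N}.$$
So $|P_\lambda(x)|\le A^N|\operatorname{sinc}(\sigma(x-\lambda))|$ on $\mathbb R$.

**Cases (a) and (b).** Put
$$f_\lambda(x)=P_\lambda(x)\operatorname{sinc}^N(\sigma(x-\lambda)/N).$$
Then $f_\lambda\in PW_S$ and $\|f_\lambda\|\le C_\sigma A^N$. For $|x-\lambda|\ge KN$,
$$|f_\lambda(x)|\le\Big(\frac{A}{\sigma K}\Big)^N|\operatorname{sinc}(\sigma(x-\lambda))|.$$
Fix $K=K(\sigma,d)$ so large that, for every $N$, the $\ell^2$ norm of $f_\lambda$ on the integers in this range is at most $d$.

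It follows that a union $\Lambda$ of blocks $B_k$ of $N_k$ consecutive positive integers forms an admissible pair with $S$, provided that
$$\operatorname{dist}(B_k,\Lambda\setminus B_k)\ge KN_k,\qquad N_k\log A\le\omega(\min B_k).\tag{18}$$

If $\omega$ is unbounded, take $N_k=k$ and place the blocks far apart. Then $D^+(\Lambda)=1$.

Suppose next that the integral in (b) diverges, so that $\omega(x)\to\infty$. Put $y_0=1$, $y_{k+1}=y_k+\omega(y_k)$ and $s_k=\omega(y_k)/y_k$. Then
$$\int_{y_k}^{y_{k+1}}\frac{\omega(x)}{x^2}\,dx\le\omega(y_{k+1})\Big(\frac1{y_k}-\frac1{y_{k+1}}\Big)=s_ks_{k+1},$$
so $\sum s_k^2=\infty$. For all large $k$, place a block of $N_k=\lfloor\theta\omega(y_k)\rfloor$ integers in the middle third of $[y_k,y_{k+1}]$. For a small fixed $\theta>0$ this is possible and (18) holds. Moreover,
$$\sum_k\frac{N_k^2}{y_{k+1}^2}\ge c\sum_k\Big(\frac{s_k}{1+s_k}\Big)^2=\infty,$$
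so $D_{BM}(\Lambda)=1$. In both cases $|S|=6\sigma$ is arbitrarily small.

**Case (c).** If $\omega(x)\ne o(x)$, there is $\gamma>0$ such that $\omega(y)\ge\gamma y$ for arbitrarily large integers $y$. Put $\theta=\gamma/\log A$. We choose a rapidly increasing sequence $y_k$ of such integers, and set
$$B_k=\{y_k+1,\dots,y_k+\lfloor\theta y_k\rfloor\},\qquad\Lambda=\bigcup_kB_k.$$
For $\lambda\in B_k$ put
$$f_\lambda(x)=P_\lambda(x)\prod_{\mu\in B_1\cup\dots\cup B_{k-1}}\cos\frac{\pi(x-\lambda)}{2(\mu-\lambda)}.$$
Take $y_k$ so large that these cosine products have spectrum in $[-\sigma,\sigma]$, and that every previously constructed function has $\ell^2$ norm at most $d$ on the integers beyond $y_k$.

Then $f_\lambda\in PW_S$, and $f_\lambda=\delta_\lambda$ on $B_1\cup\dots\cup B_k$. Hence (1) holds. Also
$$\|f_\lambda\|\le C_\sigma A^{\theta y_k}\le C_\sigma e^{\omega(\lambda)}.$$
Finally, since $\theta=\gamma/\log(\pi e/\sigma)$,
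$$\frac{D^*(\Lambda)}{|S|}\ge\frac{\theta}{12\sigma(1+\theta)}\to\infty\qquad(\sigma\to0).\qquad\square$$

## 5. Proof of Theorem 4

We use the following part of the Beurling–Malliavin theorem [BM]: if $J$ is a bounded interval and a nonzero function in $PW_J$ vanishes on $\Lambda$, then $D_{BM}(\Lambda)\le|J|/2\pi$. Removing finitely many points does not change $D_{BM}$.

Assume $\Lambda\neq\emptyset$. Cover $S$ by disjoint intervals $J_1,\dots,J_m$ of total length less than $|S|+\varepsilon$. Write $f_\lambda=\sum_jf^j_\lambda$ with $f_\lambda^j\in PW_{J_j}$, and put
$$V_\lambda(x)=(f^1_\lambda(x),\dots,f^m_\lambda(x)),\qquad k=\max_{x\in\mathbb R}\ \dim\operatorname{span}\{V_\lambda(x):\lambda\in\Lambda\}\ge1.$$
Choose $\lambda_1,\dots,\lambda_k$ and a $k\times k$ minor $\Delta(x)$ of the matrix with rows $V_{\lambda_i}(x)$ such that $\Delta\not\equiv0$.

Each term of $\Delta$ is a product with one factor from each selected space $PW_{J_j}$. Hence $\Delta\in PW_J$, where $J$ is the Minkowski sum of the selected intervals. In particular, $|J|<|S|+\varepsilon$.

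Let $\mu\in\Lambda\setminus\{\lambda_1,\dots,\lambda_k\}$. The coordinates of each $V_{\lambda_i}(\mu)$ sum to $0$, while those of $V_\mu(\mu)$ sum to $1$. So $V_\mu(\mu)$ is not in the span of the $V_{\lambda_i}(\mu)$. By the maximality of $k$, the latter vectors are linearly dependent, and $\Delta(\mu)=0$. Therefore $D_{BM}(\Lambda)\le(|S|+\varepsilon)/2\pi$ for every $\varepsilon>0$. $\square$

## References

- [BBK] A. Baranov, Yu. Belov, A. Kuznetsov, *Systems biorthogonal to exponential systems on a finite union of intervals*, arXiv:2207.13336.
- [BM] A. Beurling, P. Malliavin, *On the closure of characters and the zeros of entire functions*, Acta Math. 118 (1967).
- [G] J. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
- [KL] A. Kulikov, M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.
- [L] H. J. Landau, *Necessary density conditions for sampling and interpolation of certain entire functions*, Acta Math. 117 (1967).
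- [LW] H. J. Landau, H. Widom, *Eigenvalue distribution of time and frequency limiting*, J. Math. Anal. Appl. 77 (1980).
- [N] S. Nitzan, *On uniformly minimal and 'uniformly complete' exponential systems*, arXiv:2412.08791.
- [NO] S. Nitzan, A. Olevskii, *Revisiting Landau's density theorems for Paley–Wiener spaces*, C. R. Math. Acad. Sci. Paris 350 (2012).
- [OU1] A. Olevskii, A. Ulanovskii, *$L^2$-interpolation with error and size of spectra*, arXiv:0806.2916.
- [OU2] A. Olevskii, A. Ulanovskii, *Approximation of discrete functions and size of spectrum*, St. Petersburg Math. J. 21 (2010), 1015–1025; arXiv:1304.0649.
- [OU3] A. Olevskii, A. Ulanovskii, *Interpolation in Bernstein and Paley–Wiener spaces*, J. Funct. Anal. 256 (2009).
- [St] F. Stenger, *Numerical Methods Based on Sinc and Analytic Functions*, Springer, 1993.
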